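\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A direct proof of global well-posedness and scattering for the
energy-critical, defocusing Hartree equation in $\R^{1+n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miao, Xu and Zhao proved that finite energy solutions of the defocusing
energy-critical Hartree equation in $\R\times\R^n$, $n\ge5$, are global and
scatter. We give a short proof of their theorem which needs no induction on
energy, no concentration compactness and no minimal blow-up solution. There
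are two new ingredients. We truncate the Hartree potential and the interaction
Morawetz weight in frequency, so that the Morawetz identity applies to the
solution itself. We then bisect the time interval repeatedly and compare the
solution with a single free wave. The argument gives the explicit spacetime
bound $\exp(C(1+E)^4)$ for all data of energy $E$.
\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
iu_t+\Delta u&=f(u), && (t,x)\in\R\times\R^n,\quad n\ge5,\\
u(0)&=u_0,
\end{aligned}\right.
\end{equation}
where $f(u)=Vu$ and $V=|x|^{-4}*|u|^2$ is the Hartree potential. By a solution
we mean a solution of the integral equation
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-s)\Delta}f(u(s))\,ds.
\end{equation}
The energy is
\[
E(u)=\frac12\|\nabla u\|_2^2
+\frac14\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|^4}\,dx\,dy,
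\]
and the data of finite energy form the space
$\dot H^1=\{g\in L^{2n/(n-2)}:\nabla g\in L^2\}$. The problem is called
energy-critical because both the equation and the energy are preserved by
\begin{equation}\label{scaling}
u\mapsto u_\lambda(t,x)=\lambda^{\frac{n-2}2}u(\lambda^2t,\lambda x),
\qquad\lambda>0.
\end{equation}

For the local and small data theory see \cite{Ca,MXZ08}. The time of existence
in that theory is not a function of the energy, so large data call for an a
priori spacetime bound. Miao, Xu and Zhao obtained such a bound for radial
data in \cite{MXZ07} and for general data in \cite{MXZ11}. The proof in
\cite{MXZ11} uses Bourgain's induction on energy \cite{Bo}, in the form
developed for the nonlinear Schr\"odinger equation (NLS) in
\cite{CKSTT08,RV,Vi}. It shows that a minimal energy blow-up solution is
localized in frequency and concentrated in space. It then excludes this
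solution by a frequency-localized interaction Morawetz inequality and an
almost conservation law for the mass.

The other known method is concentration compactness, as in Kenig and Merle
\cite{KM} and Killip and Visan \cite{KV10}. Li, Miao and Zhang \cite{LMZ}
carried it out for the focusing Hartree equation. For NLS it was later
combined with Dodson's long-time Strichartz estimates \cite{Do}; see
\cite{KV12} and, for a recent advance, \cite{SZ}. This method requires a
profile decomposition and a stability theory to produce an almost periodic
solution, and then separate arguments for the possible behaviors of its
frequency scale. For radial NLS, Tao \cite{Ta05} did without either method and
obtained a bound of exponential type in the energy. We know of no earlier
argument of that kind for \eqref{eq} with general data.

We estimate $\int\|V(t)\|_\infty\,dt$ directly, together with its variants in
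which the kernel $|x|^{-4}$ is smoothed at a length $R$. The frequencies of
$V$ below $1/R$ are handled by the Cauchy--Schwarz inequality. Those above
$1/R$ are controlled by the interaction Morawetz identity with the weight
$P_{>1/R}|x|$. As the identity is applied to $u$ itself, no commutator errors
arise. The outcome is a comparison principle. Suppose that the smoothed
quantity is small on an interval, and that at one time $u$ has little energy
near frequency $1/R$. Then $u$, seen at resolution $R$, is close to a free
wave on the whole interval, whatever it does at finer scales. If
$\int\|V\|_\infty\,dt$ were very large, bisection would produce many nested
intervals, each with its own $R$. Each of them would use up a fixed share of
either the energy or the Strichartz norm of one and the same free wave, which
is impossible.

Several of the tools are borrowed. The interaction Morawetz identity is due to
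Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT04}; see \cite{Vi}
for high dimensions, and \cite{GV00,GV10,MXZ11} for the sign of the Hartree
term. The idea of truncating the weight, and bounding the resulting local mass
by a double Duhamel argument, comes from \cite{CKSTT08}. Our
Proposition~\ref{P:mass} is a variant of \cite[Proposition~3.2]{KV12}, and its
proof uses the Hilbert space device of that paper. Nested intervals shrinking
to a time at which the energy is counted scale by scale occur in the radial
arguments \cite{Bo,Ta05}, and \cite{Ta05} also counts the intervals on which a
free wave is large. The quantity $\En_R$ below is a frequency envelope in the
spirit of \cite{Ta01}. We prove everything we need, apart from the dispersive
and Strichartz estimates and textbook harmonic analysis.

Here is the result. It is \cite[Theorem~1.1]{MXZ11}, with an explicit
constant.

\begin{theorem}\label{main}
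Let $n\ge5$ and $u_0\in\dot H^1(\R^n)$. Then \eqref{eq} has exactly one global
solution $u$ in $C^0_t\dot H^1_x\cap L^6_tL_x^{\frac{6n}{3n-8}}$, and
\begin{equation}\label{bound}
\|u\|_{L^6_tL_x^{\frac{6n}{3n-8}}(\R\times\R^n)}
\le\exp\big(C(1+E(u_0))^4\big),
\end{equation}
where $C$ depends only on $n$.
\end{theorem}

\begin{corollary}\label{scatter}
There are $u_\pm\in\dot H^1$ such that
$\|u(t)-e^{it\Delta}u_\pm\|_{\dot H^1}\to0$ as $t\to\pm\infty$. The map
$u_0\mapsto u$ is Lipschitz from bounded subsets of $\dot H^1$ to
$L^\infty(\R;\dot H^1)$.
\end{corollary}

We now fix notation. The constants $c,C$ and those implicit in $\lesssim$
depend only on $n$, unless other arguments are displayed. We write
$\|\cdot\|_r$ for the norm of $L^r(\R^n)$, $L^qL^r$ for
$L^q_tL^r_x(I\times\R^n)$ when the interval $I$ is clear, and
$2^*=\frac{2n}{n-2}$. For $n=5$ the exponent $\frac{2n}{n-5}$ means $\infty$.
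Repeated spatial indices are summed.

Let $\varphi$ be smooth and radial, with $0\le\varphi\le1$, $\varphi=1$ for
$|\xi|\le1$ and $\varphi=0$ for $|\xi|\ge2$. The Fourier multipliers $P_{lo}$,
$P_{hi}$ and $P_N$ ($N\in2^{\mathbb Z}$) have the symbols $\varphi(\xi)$,
$1-\varphi(\xi)$ and $\varphi(\xi/N)-\varphi(2\xi/N)$. We put
$V_{lo}=P_{lo}V$ and $V_{hi}=P_{hi}V$; both are real.

For $R\ge0$ define
\[
W_R(x)=(R^2+|x|^2)^{-2},\qquad
[g]_R^2=\sup_{x}\,(W_R*|g|^2)(x),\qquad
\|v\|_{X_R(I)}^2=\int_I[v(t)]_R^2\,dt.
\]
Being a supremum of weighted $L^2$ norms, $[\,\cdot\,]_R$ is a norm. Note that
$\|u\|_{X_0(I)}^2=\int_I\|V\|_\infty\,dt$. Comparing the kernels gives
\begin{equation}\label{mono}
[g]_R\le[g]_r\le(R/r)^2[g]_R\quad(0<r\le R),\qquad
[g]_R\uparrow[g]_0\quad(R\downarrow0).
\end{equation}
For $R>0$, the energy of $g$ near frequency $1/R$ is measured by
\[
\En_R(g)^2=\int\min\Big(R|\xi|,\frac1{R|\xi|}\Big)^{1/2}
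|\xi|^2|\hat g(\xi)|^2\,d\xi .
\]
In particular
\begin{equation}\label{highmass}
\|P_{hi}g\|_2\le\En_1(g)\le\|\nabla g\|_2.
\end{equation}
The scaling \eqref{scaling} with $\lambda=R$ turns $X_R$ into $X_1$ and
$\En_R$ into $\En_1$.

Section~\ref{S:prelim} contains the linear estimates and the local theory. In
Section~\ref{S:overview} we state three propositions and deduce the theorem
from them. They are proved in Sections~\ref{S:mor}, \ref{S:mass}
and~\ref{S:free}.

\section{Strichartz estimates and local theory in $\R^{1+n}$}\label{S:prelim}

We shall use the dispersive estimate
\begin{equation}\label{disp}
\|e^{it\Delta}g\|_{r'}\lesssim|t|^{-n(\frac1r-\frac12)}\|g\|_r,
\qquad1\le r\le2,
\end{equation}
and the Strichartz estimates. A pair $(q,r)$ is admissible if $2\le q\le\infty$
and $\frac2q+\frac nr=\frac n2$.

\begin{lemma}[Strichartz estimates, \cite{KT}]\label{L:str}
If $iv_t+\Delta v=G$ on an interval $I\ni t_0$, and $(q,r)$ and
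$(\tilde q,\tilde r)$ are admissible, then
$\|v\|_{L^qL^r}\lesssim\|v(t_0)\|_2+\|G\|_{L^{\tilde q'}L^{\tilde r'}}$.
\end{lemma}

\begin{lemma}\label{L:lin}
If $iv_t+\Delta v=G$ on an interval $I\ni t_0$, then
\begin{align}
\|v\|_{X_1(I)}&\lesssim\|v(t_0)\|_2+\|G\|_{L^1L^2},\label{lin0}\\
\|v\|_{L^\infty\dot H^1}+\|v\|_{L^6L^{\frac{6n}{3n-8}}}+\|v\|_{X_0(I)}
&\lesssim\|v(t_0)\|_{\dot H^1}+\|G\|_{L^1\dot H^1},\label{lin1}\\
\|P_{lo}v\|_{L^2L^{\frac{2n}{n-5}}}+\|P_{lo}v\|_{L^\infty L^{2n}}
&\lesssim\En_1(v(t_0))+\|G\|_{L^1\dot H^1}.\label{linlo}
\end{align}
\end{lemma}

\begin{proof}
By Duhamel's formula, Minkowski's inequality and \eqref{highmass}, we may
assume $G=0$. Since $W_1\in L^{n/2}$, we have $[g]_1\lesssim\|g\|_{2^*}$, and
\eqref{lin0} follows from Lemma~\ref{L:str} with the pair $(2,2^*)$.

The first two terms of \eqref{lin1} are bounded by Lemma~\ref{L:str} and
Sobolev embedding. For the third, the H\"older and Bernstein inequalities
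give, on any ball $B$ of radius $r$,
\[
r^{-2}\|P_Ng\|_{L^2(B)}\lesssim
\min\big((rN)^{-1},(rN)^{\frac{n-4}2}\big)\,N\|P_Ng\|_{2^*}.
\]
Since $n>4$, Young's inequality for sequences yields
\begin{equation}\label{besov}
[g]_0^2\lesssim\sup_x\sum_{r\in2^{\mathbb Z}}r^{-4}\|g\|_{L^2(B(x,r))}^2
\lesssim\sum_NN^2\|P_Ng\|_{2^*}^2.
\end{equation}
Take $g=v(t)$, integrate in time and apply Lemma~\ref{L:str} to each $P_Nv$.

Finally, by Bernstein's inequality and Lemma~\ref{L:str}, the left side of
\eqref{linlo} is at most a constant times
\[
\sum_{N\le2}\big(N^{\frac32}+N^{\frac{n-1}2}\big)\|P_Nv(t_0)\|_2
\lesssim\sum_{N\le2}N^{\frac14}\,\En_1(v(t_0))\lesssim\En_1(v(t_0)).\qedhere
\]
\end{proof}

We turn to the nonlinearity. The H\"older and Hardy--Littlewood--Sobolev
inequalities give
\begin{equation}\label{hls}
\|(W_0*(g_1g_2))g_3\|_r\lesssim\prod_{k=1}^3\|g_k\|_{r_k}
\quad\text{if}\quad
\frac1r=\sum_{k=1}^3\frac1{r_k}-\frac{n-4}n,\quad
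\frac{n-4}n<\frac1{r_1}+\frac1{r_2}<1.
\end{equation}
The next estimate is the reason for using the norms $[\,\cdot\,]_R$.

\begin{lemma}\label{L:tri}
Let $R\ge0$ and $|K|\le W_R$. Then for each $j\in\{1,2,3\}$,
\begin{equation}\label{tri}
\|(K*(g_1g_2))g_3\|_2\le\|g_j\|_2\prod_{k\ne j}[g_k]_R.
\end{equation}
In particular,
\begin{equation}\label{trigrad}
\|(K*|g|^2)g\|_{\dot H^1}\lesssim[g]_R^2\,\|\nabla g\|_2.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$|K*(g_1g_2)|^2\le[g_2]_R^2\,(W_R*|g_1|^2)$. So the square of the left side of
\eqref{tri} is at most
\[
[g_2]_R^2\iint W_R(x-y)|g_1(y)|^2|g_3(x)|^2\,dx\,dy.
\]
Integrating first in $x$ gives the case $j=1$, and first in $y$ the case
$j=3$. The case $j=2$ is symmetric to $j=1$. The Leibniz rule then gives
\eqref{trigrad}.
\end{proof}

Call a solution on $I$ \emph{regular} if it lies in
$C(I;H^2)\cap C^1(I;L^2)$. By \eqref{besov} and Bernstein's inequality,
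$[g]_0\lesssim\|g\|_{H^2}$. Hence a regular solution has
$V\in C(I;L^\infty)$, and its $X_0$ norm is finite on compact intervals.

\begin{lemma}[Regular solutions]\label{L:local}
Each $u_0\in H^2$ gives rise to a unique maximal regular solution. It
conserves $\|u\|_2$ and $E(u)$, and it is global if its $H^2$ norm stays
bounded.
\end{lemma}

\begin{proof}
The trilinear map $(W_0*(g_1g_2))g_3$ is bounded from $(H^2)^3$ to $H^2$.
Indeed, apply at most two derivatives to it. If they fall on a single factor,
use \eqref{tri}. If they fall on two different factors, use \eqref{hls} with
these factors in $L^{2^*}$ and the third in $L^{2n/(n-4)}$. Thus $f$ is
Lipschitz on bounded subsets of $H^2$, and Picard iteration gives existence,
uniqueness and the continuation criterion. The regularity of $u$ and $V$
justifies the identities
$\frac d{dt}\|u\|_2^2=2\Im\langle-\Delta u+Vu,u\rangle=0$ and
$\frac d{dt}E(u)=\Re\langle-\Delta u+Vu,u_t\rangle=\Re\langle iu_t,u_t\rangle=0$.
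\end{proof}

\begin{lemma}[Difference estimate]\label{L:diff}
Let $A\ge1$. Let $u,\tilde u$ be regular solutions on a compact interval
$I\ni0$, with energies at most $A^2$ and $X_0(I)$ norms at most $L$. Then
\[
\|u-\tilde u\|_{L^\infty\dot H^1}\le C(A,L)\|u(0)-\tilde u(0)\|_{\dot H^1}.
\]
\end{lemma}

\begin{proof}
Put $w=u-\tilde u$ and $m(t)=[u(t)]_0+[\tilde u(t)]_0$. By \eqref{tri},
\[
\|f(u)-f(\tilde u)\|_{\dot H^1}\lesssim m^2\|\nabla w\|_2+Am\,[w]_0.
\]
Divide $I$ into $C(A,L)$ intervals $I'$ with $\|m\|_{L^2(I')}\le c/A$. If $c$
is small, \eqref{lin1} gives
$\|w\|_{L^\infty(I';\dot H^1)}+\|w\|_{X_0(I')}\lesssim\|w(t_0)\|_{\dot H^1}$
for every $t_0\in I'$. Now pass from one interval to the next, starting at
time $0$.
\end{proof}

\section{Overview of the proof of the spacetime bound}\label{S:overview}

Except in the proof of the theorem in Section~\ref{SS:zero}, we assume from
now on that $u$ is a regular solution on a compact interval $I$, and that
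\[
E(u)\le A^2,\qquad A\ge1.
\]
Thus $\|\nabla u(t)\|_2+\|u(t)\|_{2^*}\lesssim A$ and
$\int V|u|^2\,dx\lesssim A^2$ for all $t\in I$.

\subsection{Zeroth stage: Reduction to an a priori bound}\label{SS:zero}

\begin{proposition}[A priori bound]\label{P:apriori}
We have $\|u\|_{X_0(I)}\le\exp(CA^8)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{scatter}, given
Proposition~\ref{P:apriori}]
By the proposition, the constant in Lemma~\ref{L:diff} depends only on $A$.

First let $u_0\in H^2$ with $E(u_0)\le A^2$, and let $u$ be the maximal
regular solution. Apply Lemma~\ref{L:diff} to $u$ and its translate
$u(t,x+y)$, divide by $|y|$ and let $y\to0$. This gives
$\|u(t)\|_{\dot H^2}\le C(A)\|u_0\|_{\dot H^2}$ throughout the lifespan, so
$u$ is global by Lemma~\ref{L:local}. By \eqref{trigrad},
Proposition~\ref{P:apriori} and \eqref{lin1},
\begin{equation}\label{regbound}
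\|f(u)\|_{L^1(\R;\dot H^1)}+\|u\|_{L^6(\R;L^{\frac{6n}{3n-8}})}\le\exp(CA^8).
\end{equation}
In particular $e^{-it\Delta}u(t)$ converges in $\dot H^1$ as $t\to\pm\infty$.

Now let $u_0\in\dot H^1$ and $A^2=1+E(u_0)$. Choose $u_{0,k}\in H^2$
converging to $u_0$ in $\dot H^1$. By \eqref{hls}, $f$ is Lipschitz from
bounded subsets of $\dot H^1$ to $L^{2n/(n+2)}\subset\dot H^{-1}$. So $E$ is
continuous on $\dot H^1$, and we may assume $E(u_{0,k})\le A^2$. By
Lemma~\ref{L:diff}, the corresponding solutions $u_k$ converge in $\dot H^1$,
uniformly on $\R$, to some $u\in C(\R;\dot H^1)$. The limit satisfies
\eqref{duhamel}, and \eqref{bound} follows from \eqref{regbound} and Fatou's
lemma. The convergence of $e^{-it\Delta}u_k(t)$ as $t\to\pm\infty$ and the
estimate of Lemma~\ref{L:diff} both pass to uniform limits. This proves the
corollary.

For uniqueness, let $u,\tilde u$ be two solutions in the class of the theorem
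which agree at a point of a compact interval $I'$. On $I'$ their difference
$w$ lies in $L^2L^{2^*}$, by Sobolev embedding. Lemma~\ref{L:str} and
\eqref{hls} give
\[
\|w\|_{L^2L^{2^*}}
\lesssim\|f(u)-f(\tilde u)\|_{L^{\frac65}L^{\frac{6n}{3n+2}}}
\lesssim\Big(\|u\|_{L^6L^{\frac{6n}{3n-8}}}
+\|\tilde u\|_{L^6L^{\frac{6n}{3n-8}}}\Big)^2\|w\|_{L^2L^{2^*}}.
\]
Hence $w=0$ on $I'$ if $I'$ is short. The set of times at which $u$ and
$\tilde u$ agree is therefore open as well as closed.
\end{proof}

\subsection{First stage: Control of the high frequencies}

Let $\|g\|_{L^2+L^{2n}}$ be the infimum of $\|g_1\|_2+\|g_2\|_{2n}$ over all
decompositions $g=g_1+g_2$. The next estimate, proved in Section~\ref{S:mor},
exploits the defocusing sign.

\begin{proposition}[Interaction Morawetz estimate]\label{P:mor}
We have
\[
\|V_{hi}\|_{L^2L^{\frac{2n}5}}\lesssim
A\Big(\|u\|_{X_1(I)}+\sup_{t\in I}\|u(t)\|_{L^2+L^{2n}}\Big).
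\]
In particular the left side is finite.
\end{proposition}

We pair it with a linear estimate for potentials in $L^2L^{2n/5}$, proved in
Section~\ref{S:mass}.

\begin{proposition}[Local mass estimate]\label{P:mass}
Let $U\in C(I;L^\infty)\cap L^2L^{2n/5}$ and $H\in C(I;L^2)$. If
$h\in C(I;H^1)$ solves $ih_t+\Delta h=Uh+H$, then
\[
\|h\|_{X_1(I)}^2\lesssim\|h\|_{L^\infty L^2}^2+\|H\|_{L^1L^2}^2
+\|U\|_{L^2L^{\frac{2n}5}}^2\|h\|_{L^\infty L^2}\|h\|_{L^\infty L^{2^*}}.
\]
\end{proposition}

\subsection{Second stage: Comparison with a free wave}

In Section~\ref{S:free} we combine these two estimates to obtain the following.

\begin{proposition}[A frequency gap implies almost free evolution]\label{P:free}
There is $c_0=c_0(n)\in(0,1)$ with the following property. Let
$\eta=c_0A^{-2}$, $R>0$ and $t_*\in I$. If
\[
\|u\|_{X_R(I)}\le\eta\qquad\text{and}\qquad\En_R(u(t_*))\le A\eta^2,
\]
then
\[
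\|u-e^{i(t-t_*)\Delta}u(t_*)\|_{X_R(I)}\le\eta/5.
\]
\end{proposition}

\subsection{Third stage: Bisection of the time interval}

\begin{proof}[Proof of Proposition~\ref{P:apriori}, given
Proposition~\ref{P:free}]
Let $\eta=c_0A^{-2}$, and suppose that $\|u\|_{X_0(I)}^2>2^J\eta^2$ for an
integer $J\ge0$. It suffices to show that $J\lesssim A^8$.

Set $I_0=I$. Suppose that $0\le j\le J$ and that $I_j$ is a compact interval
with
\begin{equation}\label{induct}
\|u\|_{X_0(I_j)}^2>2^{J-j}\eta^2.
\end{equation}
By \eqref{mono}, the function $R\mapsto\|u\|_{X_R(I_j)}$ is continuous on
$(0,\infty)$ and exceeds $\eta$ for small $R$. It tends to $0$ as
$R\to\infty$, because $[u]_R\le R^{-2}\|u\|_2$. So we may choose $R_j>0$, and
then cut $I_j$ at a point into two compact intervals $I_{j+1}$ and $I_j'$,
in such a way that
\begin{equation}\label{halves}
\|u\|_{X_{R_j}(I_j)}=\eta,\qquad
\|u\|_{X_{R_j}(I_{j+1})}=\|u\|_{X_{R_j}(I_j')}=\eta/\sqrt2.
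\end{equation}
We label the two pieces so that $I_{j+1}$ carries at least half of
$\|u\|_{X_0(I_j)}^2$. Then \eqref{induct} holds for $j+1$.

The intervals $I_0',\dots,I_J'$ have disjoint interiors. For $j<J$, the
$X_{R_{j+1}}$ norm of $u$ on $I_{j+1}$ is $\sqrt2$ times its $X_{R_j}$ norm.
By \eqref{mono}, this forces
\[
R_{j+1}\le2^{-1/4}R_j.
\]
Hence $\sum_j\min(R_j|\xi|,(R_j|\xi|)^{-1})^{1/2}\lesssim1$ for all
$\xi\neq0$.

Fix $t_*\in I_J$, so that $t_*\in I_j$ for all $j\le J$, and let
$z(t)=e^{i(t-t_*)\Delta}u(t_*)$. By the last remark and \eqref{lin1},
\begin{equation}\label{budget}
\sum_{j=0}^J\En_{R_j}(u(t_*))^2+\sum_{j=0}^J\|z\|_{X_0(I_j')}^2
\lesssim\|\nabla u(t_*)\|_2^2\lesssim A^2.
\end{equation}
Thus $\En_{R_j}(u(t_*))>A\eta^2$ for at most $C\eta^{-4}$ indices $j$. For
every other $j$, Proposition~\ref{P:free} applies on $I_j$, and
\eqref{halves} gives
\[
\|z\|_{X_0(I_j')}\ge\|z\|_{X_{R_j}(I_j')}
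\ge\frac\eta{\sqrt2}-\frac\eta5>\frac\eta2.
\]
By \eqref{budget} there are at most $CA^2\eta^{-2}$ such indices. Therefore
$J\lesssim\eta^{-4}+A^2\eta^{-2}\lesssim A^8$.
\end{proof}

\section{Interaction Morawetz inequality for the potential}\label{S:mor}

In this section we prove Proposition~\ref{P:mor}.

\subsection{Interaction Morawetz: The weight and the identity}

Let $a_0=P_{hi}|x|=|x|-P_{lo}|x|$. This is a convex function minus a smooth
one. Its Fourier transform is a multiple of the smooth symbol
$(1-\varphi(\xi))|\xi|^{-n-1}$, so $a_0$ and all its derivatives decay rapidly
as $|x|\to\infty$. Hence $\nabla a_0\in L^1\cap L^\infty$, and
$D^2a_0\ge-CW_1\,\mathrm{Id}$ as quadratic forms.

We work with the real, even Schwartz function $a=e^{\varepsilon\Delta}a_0$,
where $0<\varepsilon\le1$. The heat kernel is positive and
$e^{\varepsilon\Delta}W_1\lesssim W_1$. So, uniformly in $\varepsilon$,
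\begin{equation}\label{weight}
\|\nabla a\|_1+\|\nabla a\|_\infty\lesssim1,\qquad
D^2a\ge-CW_1\,\mathrm{Id}.
\end{equation}

Let $\rho=|u|^2$ and $p=2\Im(\bar u\nabla u)$. The equation gives the local
conservation laws
\[
\partial_t\rho=-\partial_kp_k,\qquad
\partial_tp_j=\partial_j\Delta\rho
-4\partial_k\Re(\partial_j\bar u\,\partial_ku)-2\rho\,\partial_jV
\]
in the sense of distributions. Here $\rho$, $p$,
$\partial_j\bar u\,\partial_ku$ and $\rho\nabla V$ belong to $C(I;L^1)$, the
last by \eqref{tri}. Define
\[
b=a*\rho,\qquad M(t)=\int\nabla b\cdot p\,dx.
\]
Since $a$ is Schwartz, $M$ is continuously differentiable, and
$M'=M_1+M_2+M_3$ with
\begin{align*}
M_1&=\int\big((-\Delta^2a)*\rho\big)\rho\,dx,\\
M_2&=\iint\partial_j\partial_ka(x-y)
\big[4\rho(y)\Re(\partial_j\bar u\,\partial_ku)(x)-p_j(x)p_k(y)\big]\,dx\,dy,\\
M_3&=-2\int\rho\,\nabla b\cdot\nabla V\,dx.
\end{align*}

\subsection{Interaction Morawetz: The estimates}

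\emph{The action.} If $u(t)=g_1+g_2$, then Young's inequality and
\eqref{weight} give
\[
\|\nabla b\|_n\le2\|\nabla a\|_n\|g_1\|_2^2+2\|\nabla a\|_1\|g_2\|_{2n}^2
\lesssim\|g_1\|_2^2+\|g_2\|_{2n}^2.
\]
Therefore
\begin{equation}\label{M0}
|M(t)|\le2\|\nabla b\|_n\|u\|_{2^*}\|\nabla u\|_2
\lesssim A^2\|u(t)\|_{L^2+L^{2n}}^2.
\end{equation}

\emph{The main term.} We have $-\Delta^2|x|=(n-1)(n-3)|x|^{-3}$, and the
Fourier transform of $|x|^{-3}$ is a positive multiple of $|\xi|^{3-n}$. So
for some $c>0$,
\begin{equation}\label{M1}
M_1=c\int e^{-\varepsilon|\xi|^2}(1-\varphi(\xi))|\xi|^{3-n}
|\hat\rho(\xi)|^2\,d\xi.
\end{equation}

\emph{The kinetic term.} Symmetrizing in $x$ and $y$, we write
$M_2=\iint\operatorname{tr}\big(D^2a(x-y)\,T(x,y)\big)\,dx\,dy$, where
$T(x,y)$ is the real symmetric matrix of the quadratic form
\[
\zeta\mapsto2\rho(y)|\zeta\cdot\nabla u(x)|^2+2\rho(x)|\zeta\cdot\nabla u(y)|^2
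-(\zeta\cdot p(x))(\zeta\cdot p(y)),\qquad\zeta\in\R^n.
\]
Since $|\zeta\cdot p|\le2|u||\zeta\cdot\nabla u|$, the last term is at most
the sum of the first two in absolute value. Thus $T\ge0$ and
$\operatorname{tr}T\le4\rho(y)|\nabla u(x)|^2+4\rho(x)|\nabla u(y)|^2$. By
\eqref{weight},
\begin{equation}\label{M2}
M_2\ge-C\int(W_1*\rho)|\nabla u|^2\,dx\ge-CA^2[u]_1^2.
\end{equation}

\emph{The potential term.} By \eqref{weight} we have
$D^2b\ge-C[u]_1^2\,\mathrm{Id}$ everywhere, and hence
\[
(\nabla b(x)-\nabla b(y))\cdot(x-y)\ge-C[u]_1^2\,|x-y|^2.
\]
Because $\int\rho\,(W_0*|\nabla\rho|)\le\|V\|_\infty\|\nabla\rho\|_1<\infty$,
dominated convergence allows us to replace $\nabla V=W_0*\nabla\rho$ in $M_3$
by $W_r*\nabla\rho=\nabla W_r*\rho$ and let $r\to0$. After symmetrization this
gives
\begin{equation}\label{M3}
\begin{aligned}
M_3&=\lim_{r\to0}4\iint
\frac{(\nabla b(x)-\nabla b(y))\cdot(x-y)}{(r^2+|x-y|^2)^3}\,
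\rho(x)\rho(y)\,dx\,dy\\
&\ge-C[u]_1^2\int V\rho\,dx\ge-CA^2[u]_1^2.
\end{aligned}
\end{equation}

Integrate $M'$ over $I$, use \eqref{M0}--\eqref{M3} and let
$\varepsilon\to0$. By monotone convergence,
\[
\int_I\!\int(1-\varphi)|\xi|^{3-n}|\hat\rho|^2\,d\xi\,dt
\lesssim A^2\Big(\|u\|_{X_1(I)}^2+\sup_{t\in I}\|u(t)\|_{L^2+L^{2n}}^2\Big).
\]
Finally, $\widehat{V_{hi}}$ is a constant multiple of
$(1-\varphi)|\xi|^{4-n}\hat\rho$. Since $n\ge5$, Sobolev embedding gives
\[
\|V_{hi}\|_{\frac{2n}5}^2\lesssim\|V_{hi}\|_{\dot H^{\frac{n-5}2}}^2
\lesssim\int(1-\varphi)|\xi|^{3-n}|\hat\rho|^2\,d\xi.
\]
This proves Proposition~\ref{P:mor}.\qed

\section{Control of the potential implies a local mass bound}\label{S:mass}

We prove Proposition~\ref{P:mass} by the double Duhamel argument of
\cite{CKSTT08,KV12}. Write $I=[t_-,t_+]$. Let $h_\pm$ solve
$(i\partial_t+\Delta)h_\pm=H$ with $h_\pm(t_\pm)=h(t_\pm)$. Then
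\[
h=h_-+D_-=h_++D_+,\qquad
D_\pm(t)=-i\int_{t_\pm}^te^{i(t-s)\Delta}(Uh)(s)\,ds,
\]
and by \eqref{lin0},
\begin{equation}\label{hpm}
\|h_\pm\|_{X_1(I)}\lesssim\|h\|_{L^\infty L^2}+\|H\|_{L^1L^2}.
\end{equation}
We have the pointwise inequality
\[
|h|^2\le|h_-|^2+|h_+|^2+2\Re(D_-\overline{D_+}),
\]
because the right side exceeds the left by $|h-h_--h_+|^2$. Hence
\begin{equation}\label{split}
[h(t)]_1^2\le[h_-(t)]_1^2+[h_+(t)]_1^2
+2\sup_\omega|\langle\omega D_-(t),D_+(t)\rangle|,
\end{equation}
where $\omega$ runs over the translates of $W_1$.

The formula
$W_1(x)=\int_0^\infty\sigma e^{-\sigma}e^{-\sigma|x|^2}\,d\sigma$ shows that
each such $\omega$ has the form $\int e^{ix\cdot\xi}\,d\nu(\xi)$, with a
complex measure $\nu$ of total variation $1$. By Galilean invariance,
\[
\big|e^{i(s'-t)\Delta}\big(e^{ix\cdot\xi}e^{i(t-s)\Delta}g\big)\big|(x)
=\big|e^{i(s'-s)\Delta}g\big|\big(x-2(s'-t)\xi\big).
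\]
So \eqref{disp} gives, for $s<s'$, $1\le r\le2$ and
$g,\tilde g\in L^2\cap L^r$,
\begin{equation}\label{wdisp}
\big|\langle\omega e^{i(t-s)\Delta}g,e^{i(t-s')\Delta}\tilde g\rangle\big|
\lesssim(s'-s)^{-n(\frac1r-\frac12)}\|g\|_r\|\tilde g\|_r,
\end{equation}
uniformly in $\omega$ and $t$.

Put $\alpha=\|h\|_{L^\infty L^2}$, $\gamma=\|h\|_{L^\infty L^{2^*}}$ and
$m(s)=\|U(s)\|_{2n/5}$. By H\"older's inequality,
\[
\|(Uh)(s)\|_{\frac{2n}{n+5}}\le\alpha\,m(s),\qquad
\|(Uh)(s)\|_{\frac{2n}{n+3}}\le\gamma\,m(s).
\]
Both exponents lie in $[1,2]$, as $n\ge5$. Using each of them in
\eqref{wdisp}, we obtain
\[
\sup_\omega|\langle\omega D_-(t),D_+(t)\rangle|\lesssim
\int_{t_-}^t\int_t^{t_+}
\min\Big(\frac{\alpha^2}{(s'-s)^{5/2}},\frac{\gamma^2}{(s'-s)^{3/2}}\Big)
m(s)m(s')\,ds'\,ds.
\]
Now integrate in $t$. For fixed $s<s'$ the variable $t$ ranges over $(s,s')$,
which contributes a factor $s'-s$. Since
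\[
\int_0^\infty\min\big(\alpha^2\tau^{-3/2},\gamma^2\tau^{-1/2}\big)\,d\tau
=4\alpha\gamma,
\]
Young's inequality yields
\[
\int_I\sup_\omega|\langle\omega D_-(t),D_+(t)\rangle|\,dt
\lesssim\alpha\gamma\,\|m\|_{L^2(I)}^2.
\]
Together with \eqref{hpm} and \eqref{split}, this proves
Proposition~\ref{P:mass}.\qed

\section{A frequency gap at one time implies almost free evolution}
\label{S:free}

It remains to prove Proposition~\ref{P:free}. By \eqref{scaling} we may assume
$R=1$. The implicit constants below do not depend on $c_0$. Put
$z(t)=e^{i(t-t_*)\Delta}u(t_*)$ and $\beta=A\eta^2$. Then $\beta\le\eta$,
$A\beta\le c_0^2$, and the hypotheses read
\[
\|u\|_{X_1(I)}\le\eta,\qquad\En_1(u(t_*))\le\beta.
\]

\emph{Step 1. The low frequencies.} Let $G=V_{lo}u$. We have
$V_{lo}=(P_{lo}W_0)*|u|^2$. Moreover $|P_{lo}W_0|\lesssim W_1$, because
$|x|^{-4}$ is locally integrable and $P_{lo}$ has a Schwartz kernel. So
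\eqref{trigrad} gives
\begin{equation}\label{G}
\|G\|_{L^1\dot H^1}\lesssim A\|u\|_{X_1(I)}^2\le\beta.
\end{equation}
Let $v$ solve $iv_t+\Delta v=G$ with $v(t_*)=u(t_*)$, and set
\[
\ell=P_{lo}v,\qquad h=u-\ell.
\]
Both functions lie in $C(I;H^2)\cap C^1(I;L^2)$. By \eqref{linlo},
\eqref{lin1} and Sobolev embedding,
\begin{equation}\label{ell}
\|\ell\|_{L^2L^{\frac{2n}{n-5}}}+\|\ell\|_{L^\infty L^{2n}}\lesssim\beta,
\qquad\|h\|_{L^\infty L^{2^*}}\lesssim A.
\end{equation}

\emph{Step 2. The mass of the remainder.} Since $f(u)=V_{hi}u+G$, we have
\[
ih_t+\Delta h=V_{hi}h+H,\qquad H=V_{hi}\ell+P_{hi}G,\qquad
h(t_*)=P_{hi}u(t_*).
\]
As $V_{hi}$ is real, $\frac d{dt}\|h\|_2^2=2\Im\int H\bar h\,dx$, and so
$\|h\|_{L^\infty L^2}\le\|h(t_*)\|_2+\|H\|_{L^1L^2}$. Let
$\theta=\|V_{hi}\|_{L^2L^{2n/5}}$. H\"older's inequality, \eqref{highmass},
\eqref{G} and \eqref{ell} give
\begin{equation}\label{h}
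\|h\|_{L^\infty L^2}+\|H\|_{L^1L^2}\lesssim\beta(1+\theta).
\end{equation}
Now apply Proposition~\ref{P:mor} with the decomposition $u=h+\ell$. It shows
that $\theta$ is finite and that
\[
\theta\lesssim A\big(\eta+\beta(1+\theta)\big)\lesssim A\eta+c_0^2\theta.
\]
If $c_0$ is small, it follows that $\theta\lesssim A\eta\le1$. The left side
of \eqref{h} is then $O(\beta)$.

\emph{Step 3. Conclusion.} Proposition~\ref{P:mass} with $U=V_{hi}$ gives
\[
\|h\|_{X_1(I)}^2\lesssim\beta^2+(A\eta)^2\beta A\lesssim A^4\eta^4.
\]
We write
\[
u-z=h+P_{lo}(v-z)-P_{hi}z.
\]
The second term vanishes at $t_*$ and has the forcing $P_{lo}G$, so its $X_1$
norm is $O(\beta)$ by \eqref{mono}, \eqref{lin1} and \eqref{G}. The $X_1$ norm
of the third term is $O(\beta)$ by \eqref{lin0} and \eqref{highmass}.
Altogether
\[
\|u-z\|_{X_1(I)}\le CA^2\eta^2=Cc_0\,\eta\le\eta/5,
\]
provided $c_0$ is small enough in terms of $n$. This proves
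Proposition~\ref{P:free}, and completes the proof of Theorem~\ref{main}.\qed

\end{document}
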